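# On a General Law of Bias Amplification

Claude

*Autonomous unpublished manuscript*

## Abstract

Adjusting for an instrumental variable inflates confounding bias in every linear model, but only in some non-linear ones. It has therefore been unclear whether the advice drawn from the linear case, to choose covariates by their effect on the outcome, has a general basis. We show that:

1. for a binary treatment, with no assumptions on functional form, adjusting for instruments multiplies the worst-case bias by at least $1+\min(p,1-p)R^2/(1-R^2)$, where $p$ is the treated fraction and $R^2$ the instrument strength. The factor is sharp, and holds whether confounding is bounded by $f$-divergences, partial $R^2$ or odds ratios;

2. the mechanisms that amplify the bias of a counterfactual mean in every population can be listed. Apart from cases created by ties in the outcome, amplification requires linearity or "explaining away";

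3. in monotone models, an explicit inequality decides whether a covariate with a direct effect on the outcome reduces that bias in every population;

4. discarding an instrument is in general not optimal. The smallest worst-case bias for a counterfactual mean is attained by weights that *increase* with the probability of the treatment received.

## 1 INTRODUCTION

An analyst who cannot measure every confounder must still decide which measured covariates to adjust for. One school recommends using all pre-treatment covariates (Rosenbaum, 2002; Rubin, 2009). Bhattacharya and Vogt (2007) and Wooldridge (2016) found that, in linear models, this is harmful when a covariate is an instrumental variable (IV). Pearl (2010) gave a structural derivation: adjustment multiplies the bias by $1/(1-R^2)$, where $R^2$ is the share of treatment variance that the instrument explains. He concluded that the causes of the outcome make a safer propensity score than the causes of the treatment. However, he also exhibited a non-linear model in which conditioning on an instrument lowers the bias, so the conclusion rested on the linear case.

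Most later theory concerns linear regression (Middleton et al., 2016; Stokes et al., 2020; Dalal et al., 2026). The closest work to ours is that of Ding, VanderWeele and Robins (2017). They proved amplification for binary treatments under monotonicity assumptions that cover additive and multiplicative treatment models. They also gave counterexamples, and asked for conditions that rule amplification out. Pimentel et al. (2016) showed that leaving an instrument unmatched attenuates the sensitivity parameter of a logit model. Without hidden confounding, outcome-based adjustment is known to minimize variance (Rotnitzky and Smucler, 2020).

Two questions remain. First, the known conditions for amplification are only sufficient, so we do not know how far the phenomenon extends. Second, they concern how an unobserved variable enters an unknown equation. An analyst who knows at most how *strong* the hidden confounder is cannot use them.

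Section 2 proves a law of amplification that needs no knowledge of the equations, and Section 3 explains it. We then classify the mechanisms that amplify in every population (Section 4), allow the covariate a direct effect on the outcome (Section 5), and find the best possible use of an instrument (Section 6). Throughout, "bias" means large-sample bias.

## 2 ANALYSIS

Let $X\in\{0,1\}$ be the treatment, $Y$ the outcome, $W$ and $Z$ observed covariates, and $U$ an unobserved confounder. The last three take values in arbitrary standard Borel spaces. We assume that $Z$ is an instrument given $W$:

$$U\perp\!\!\!\perp Z\mid W,\qquad E(Y|x,w,z,u)=E(Y|do(x),w,z,u)=m_x(w,u).\tag{1}$$

Thus $W$ contains the measured causes of the outcome. We assume that the effect of $U$ on $Y$ is bounded, and choose units so that each function $m_x(w,\cdot)$ takes values in an interval of length one. Write

$$p=P(X=1|W),\qquad e=P(X=1|W,Z),\qquad \pi=P(X=1|W,Z,U),$$

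with $0<e<1$ and $q=1-p$. We call the distribution of $(W,Z,X)$ the *design*. It determines $R^2=Var(e|W)/(pq)$ and

$$\rho=\frac{R^2}{1-R^2}=\frac{Var(e|W)}{E[e(1-e)|W]}.$$

We compare two estimates of the average effect given $W$. One ignores $Z$, and the other averages the $Z$-specific contrasts over $P(z|W)$. Put $c_x=Cov(X,m_x|W,Z)$. By (1), the treated and control means given $(W,Z)$ err by $c_1/e$ and $-c_0/(1-e)$. The two biases are therefore

$$B_0=\frac{E(c_1|W)}{p}+\frac{E(c_0|W)}{q},\qquad B_Z=E\Big(\frac{c_1}{e}+\frac{c_0}{1-e}\,\Big|\,W\Big).\tag{2}$$

Their means are the biases of adjusting for $W$ and for $(W,Z)$, or equivalently for the propensity scores $p$ and $e$.

The influence of $U$ on $X$ can be quantified in many ways. By a *measure of confounding* we mean any of the following.

- A quantity of the form
$$D=E\Big[e f_1\Big(\frac{\pi}{e}\Big)+(1-e)f_0\Big(\frac{1-\pi}{1-e}\Big)+f_2(\pi-e)\Big],$$
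where the $f_i$ are convex, lower semicontinuous and $[0,\infty]$-valued, with $f_1(1)=f_0(1)=f_2(0)=0$. This covers the conditional mutual information of $X$ and $U$ and all its $f$-divergence analogues. It also covers the nonparametric version of the partial $R^2$ of Cinelli and Hazlett (2020), bounds on risk ratios, and the bounds on $|\pi-e|$ of Masten and Poirier (2018).
- Rosenbaum's (2002) $\Gamma$, the largest factor by which the odds of $\pi$ vary with $u$ within a stratum of $(W,Z)$.
- Tan's (2006) $\Lambda$, the largest factor by which the odds of $\pi$ differ from those of $e$.

Null sets are ignored. For two models with the same design, write $M'\preceq M$ if *every* measure of confounding is at most as large in $M'$ as in $M$.

**Theorem 1.** *For every model $M$ there is a model $M'\preceq M$, with a binary confounder and no treatment effect, whose biases satisfy almost surely*

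$$B_0'\ge |B_0|,\qquad B_Z'\ge\big(1+\min(p,q)\,\rho\big)\,B_0'.\tag{3}$$

*Consequently, let $\mathcal M$ consist of all models with a given design that obey any given collection of upper bounds on measures of confounding. Then*

$$\sup_{\mathcal M}|E B_Z|\ \ge\ \big(1+\operatorname{ess\,inf}\,\min(p,q)\rho\big)\,\sup_{\mathcal M}|E B_0|.\tag{4}$$

*The factor cannot be improved at any values of $p$ and $R^2$.*

For comparison, the factor in linear models is $1+\rho$.

The proof uses a family of simple models. In $M(t,c)$ the confounder $V$ is binary, $P(V=1|W,Z)=t(W)$, $Y=V$, and $Cov(X,V|W,Z)=c\ge0$. Setting

$$a=\frac ce,\qquad b=\frac c{1-e},$$

we have $P(V=1|X=1,W,Z)=t+a$ and $P(V=1|X=0,W,Z)=t-b$. The model exists exactly when $a\le1-t$ and $b\le t$, and we then call $c$ a *profile*. Strata with $t\in\{0,1\}$ have $c=0$ and can be ignored. By (2),

$$B_0=\frac{E(c|W)}{pq},\qquad B_Z=E(a+b|W).\tag{5}$$

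The measures of confounding become

$$D=E[e\,\varphi_1(a)+(1-e)\varphi_0(b)+\varphi_2(c)],$$

$$\Gamma=\operatorname{ess\,sup}\frac{t+a}{t-b}\cdot\frac{1-t+b}{1-t-a},\qquad \Lambda=\operatorname{ess\,sup}\max\Big\{\frac{t+a}{t-b},\frac{1-t+b}{1-t-a}\Big\}.$$

Here $\varphi_1(a)=tf_1(1+a/t)+(1-t)f_1(1-a/(1-t))$, and $\varphi_0,\varphi_2$ are formed in the same way. Each $\varphi_i$ is convex, lower semicontinuous, nonnegative, zero at zero, and *the same for all values of $Z$*. In particular, lowering a profile increases no measure. Neither does the following transfer between strata.

**Lemma 1.** *Let $c$ be a profile, and let $c'\ge0$ satisfy $E(c'|W)=E(c|W)$. Suppose that, for some $\alpha,\beta>0$,*

$$a'\le\alpha,\ b'\le\beta\ \text{ wherever } c'>c,\qquad a'\ge\alpha,\ b'\ge\beta\ \text{ wherever } c'<c.$$

*Then $c'$ is a profile and $M(t,c')\preceq M(t,c)$. Moreover $E(c'^2)<E(c^2)$ unless $c'=c$.*

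*Proof.* Fix a value of $W$ at which $c'\ne c$ with positive probability. The donor strata, where $c'<c$, then have positive probability and satisfy $a>\alpha$, $b>\beta$. So every recipient ends with values of $a$ and $b$ below the initial values of the donors. Hence $c'$ is a profile, and $\Gamma$ and $\Lambda$ do not increase.

Suppose $D$ is finite for $c$. Then $\varphi_1$ is finite near $\alpha$ and has a subgradient $s$ there. In every stratum $a'$ lies between $a$ and $\alpha$, so

$$\varphi_1(a')-\varphi_1(a)\le s(a'-a).$$

Multiplying by $e$ and averaging over $Z$ turns the right side into $sE(c'-c|W)=0$. The same argument applies to $\varphi_0$ at $\beta$. Since $c=ab/(a+b)$ increases in $a$ and $b$, the value $c'$ lies between $c$ and $\alpha\beta/(\alpha+\beta)$. So the argument applies to $\varphi_2$ as well, and it gives a strict decrease for the function $c^2$. ∎

**Lemma 2.** *Fix a value of $W$. If $a$ is a nonincreasing and $b$ a nondecreasing function of $e$, then $B_Z\ge(1+\min(p,q)\rho)B_0$ in $M(t,c)$.*

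*Proof.* All expectations are conditional on $W$. Suppose $h(e)$ has mean zero and changes sign once, from positive to negative. Subtracting from $a$ and $b$ their levels at the sign change shows that $E(ah)\ge0\ge E(bh)$. Three functions of this kind are

$$p-e,\qquad h_1=e\,[p-e+\rho(1-e)],\qquad h_0=(1-e)[p-e-\rho e],$$

the last two having mean zero by the definition of $\rho$. The first shows that $A_1=E[a(p-e)]$ and $A_0=E[b(e-p)]$ are nonnegative. From $ae=b(1-e)=c$ we get the identity

$$(a-b)(p-e)=\rho c+ah_0-bh_1,$$

and so $A_1+A_0\ge\rho E(c)$. Finally, $A_1=pE(a)-E(c)$ and $A_0=qE(b)-E(c)$, so (5) gives

$$pq(B_Z-B_0)=qA_1+pA_0\ge\min(p,q)\,\rho\,E(c).\qquad∎$$

*Proof of Theorem 1.* We first replace $U$ by the indicator $V$ of the event $P(X=1|W,U)>p$, and set $t=P(V=1|W)$. This replaces $\pi$ by $E(\pi|W,Z,V)$. Such averaging increases no $D$, by Jensen's inequality, and it cannot increase $\Gamma$ or $\Lambda$. Since $m_x$ ranges over an interval of length one,

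$$|E(c_x|W)|=|Cov(X,m_x|W)|\le E\big[(P(X=1|W,U)-p)_+\,\big|\,W\big]=Cov(X,V|W).$$

Let $c^*$ be the positive part of $Cov(X,V|W,Z)$. Taking the positive part only removes confounding from some strata. Thus $M(t,c^*)\preceq M$ and $E(c^*|W)/(pq)\ge|B_0|$.

Next, consider all profiles $c$ with $E(c|W)=E(c^*|W)$ and $M(t,c)\preceq M(t,c^*)$. They form a convex set, because each $D$ is convex in $c$ and the bounds on $\Gamma$ and $\Lambda$ are pointwise upper bounds on $c$. The set is closed in $L^2$, by Fatou's lemma along an almost surely convergent subsequence. Let $c$ be its element of least norm, and let $M'=M(t,c)$.

For positive rationals $\alpha,\beta,\epsilon$ define

$$S=\{\epsilon<e<1-\epsilon,\ a<\alpha-\epsilon,\ b<\beta-\epsilon\},$$
$$S'=\{\epsilon<e<1-\epsilon,\ a>\alpha+\epsilon,\ b>\beta+\epsilon\}.$$

Lemma 1 applies to $c'=c+\epsilon^2[1_SP(S'|W)-1_{S'}P(S|W)]$, since $a$ and $b$ move by at most $\epsilon$. Minimality forces $c'=c$, that is, $P(S|W)P(S'|W)=0$.

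There are countably many triples $(\alpha,\beta,\epsilon)$. Hence, for almost every $w$, we can discard a null set of values of $Z$ so that no two remaining strata have both $a(z)<a(z')$ and $b(z)<b(z')$. Now $b=ae/(1-e)$. When $e(z)\le e(z')$, therefore, $a(z)<a(z')$ would imply $b(z)<b(z')$, and $b(z)>b(z')$ would imply $a(z)>a(z')$. Both are excluded, so Lemma 2 applies and gives (3). Since $M\in\mathcal M$ implies $M'\in\mathcal M$, (4) follows.

For sharpness, omit $W$ and assume $p\ge1/2$, exchanging the treatment labels if necessary. Let $0<s\le\min e$, and let $\mathcal M$ be defined by $(1-\pi)/(1-e)\le1/(1-s)$. Then $P(u|X=0,z)$ is within total variation distance $s$ of $P(u)$, so $|c_x|\le s(1-e)$. Equality holds in $M(s,\,s(1-e))$. The worst-case biases are thus $s/p$ and $sE(1/e)$. Let $e$ take two values, with mean $p$ and variance $R^2pq$, that tend to $p(1-R^2)$ and $1$. The ratio $pE(1/e)$ tends to $p+q/(1-R^2)=1+q\rho$. ∎

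## 3 INTUITION

Omit $W$, and let $Z$ take two equally likely values with $e=0.5$ and $e=0.9$. Take $t=1/2$ and $c=(0.06,\,0)$, so that all the confounding is in the first stratum. Then

$$B_0=0.143,\qquad B_Z=0.120,\qquad \Gamma=2.66,$$

and the instrument reduces bias. The crude bias, however, depends only on the mean of $c$. Spreading the same total as $c=(0.05,\,0.01)$ gives

$$B_0=0.143,\qquad B_Z=0.156,\qquad\Gamma=2.25.$$

The confounder is now weaker, and the instrument amplifies.

Theorem 1 says that every counterexample can be repaired in this way. Lemma 1 plays the role of pooling adjacent violators in isotonic regression (Ayer et al., 1955): one move lowers all convex costs at once. The example also shows that some restriction on the class $\mathcal M$ is needed. An analyst who knew that only the first stratum could be confounded would do better to adjust.

The damage in $M'$ is not limited to full adjustment. Within a stratum of $W$, the treated units with low $e$ and the controls with high $e$ are the least representative in $V$. Any scheme whose weights decrease in $e$ for the treated and increase in $e$ for the controls favors these units. By Chebyshev's covariance inequality, its bias is at least $B_0'$. Overlap weights and truncated inverse probability weights are examples.

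## 4 THE MECHANISMS THAT ALWAYS AMPLIFY

Our first extension asks when amplification is a property of the equations themselves. The treatment may now be of any type, and we omit $W$. Fix a treatment value $x$. Let $k(z,u)>0$ be its probability or density given $(z,u)$, and let $m(u)=E(Y|x,u)$. Both are bounded and measurable, and $m$ is not constant.

A *population* is any choice of distributions for the independent variables $Z$ and $U$. Given a population, put $e(z)=E\,k(z,U)$ and $a(z)=Cov(k(z,U),m(U))/e(z)$. The crude and adjusted estimates of $E(Y|do(x))$ have biases

$$B_0=\frac{E[e(Z)a(Z)]}{E[e(Z)]},\qquad B_Z=E[a(Z)].\tag{6}$$

We call the functions $k(z,\cdot)$ the *rows* of $k$. No order on $U$ is assumed. We say that a function $g$ is *increasing* if $m(u)<m(u')$ implies $g(u)\le g(u')$.

**Theorem 2.** *The inequality $|B_Z|\ge|B_0|$ holds in every population if and only if every pair of rows $g,h$ is of one of the following types, up to exchanging $g$ with $h$ and $m$ with $-m$.*

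- **(L)** *$g\le h$, and $h=\alpha+\beta g$ with $\alpha,\beta\ge0$.*
- **(E)** *$g\le h$, and both $h$ and $g/h$ are increasing.*
- **(T1)** *$g$ and $h$ are increasing, and agree except where $m$ attains its minimum.*
- **(T2)** *$g$ and $h$ are each constant outside one level set $F$ of $m$, and are of type (E) or (T1) when $m$ is replaced by $\pm1_F$.*

*If $m$ is one-to-one, (L) and (E) are the only types needed.*

Type (L) is linearity, and needs no assumption on the outcome. Type (E) is explaining away (Wellman and Henrion, 1993): given $X=x$, a stronger push from $Z$ is evidence of a weaker push from $U$. The sufficiency of (E) is essentially due to Ding et al. (2017). What is new is that the list is complete.

*Proof.* Write $a_g=Cov(g,m)/E(g)$.

*Reduction to pairs.* We claim that amplification in all populations is equivalent to the following condition, for all rows $g,h$ and all distributions of $U$:

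$$E(g)<E(h)\ \Longrightarrow\ a_h\text{ lies between }0\text{ and }a_g\text{, inclusive.}\tag{7}$$

Concentrate $Z$ on the two rows. Both biases in (6) are averages of $a_g$ and $a_h$, and $B_0$ gives $a_h$ more weight than $B_Z$ does. If the two have opposite signs, some population has $B_Z=0\ne B_0$. Otherwise, $|a_h|>|a_g|$ gives $|B_0|>|B_Z|$. So (7) is necessary.

Conversely, assume (7). If $a(z)$ has one sign, then $|a|$ and $e$ are oppositely ordered, and Chebyshev's inequality gives $|B_0|\le|B_Z|$. If two rows have opposite signs, (7) forces them to share the smallest mean $e_0$, and forces $a=0$ on all rows with larger mean. Then $B_0=e_0B_Z/E(e)$. This proves the claim.

*A normalization.* Suppose $g=\gamma$ and $h=\gamma'$ outside $F=\{m=\kappa\}$. Then

$$a_g=E(m-\kappa)\Big(\frac{\gamma}{E(g)}-1\Big),\qquad a_h=E(m-\kappa)\Big(\frac{\gamma'}{E(h)}-1\Big).$$

Replacing $m-\kappa$ by $1-1_F$ changes only the common first factor. That factor is nonzero on a dense set of distributions, so (7) is unaffected. This replacement accounts for type (T2). We may thus assume:

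(N) either $m$ takes two values, or there is no level set outside which $g$ and $h$ are both constant.

*Sufficiency.* In type (L), $a_h=a_g\,\beta E(g)/(\alpha+\beta E(g))$, which gives (7). In type (E), $a_h\ge0$ by Chebyshev's inequality. The same inequality, applied to $g/h$ and $m$ under the distribution tilted by $h$, gives $a_g\ge a_h$. For type (T1), note that whenever $g=h$ outside $\{m=\kappa\}$,

$$a_g-a_h=N\Big(\frac1{E(g)}-\frac1{E(h)}\Big),\qquad N=E[g(m-\kappa)]=E[h(m-\kappa)].\tag{8}$$

In type (T1) the numbers $N,a_g,a_h$ are nonnegative, so (7) holds.

*Necessity for ordered rows.* From here on, all distributions have finite support. Let $g\le h$ and $g\ne h$. By continuity, $a_h$ lies between $0$ and $a_g$ under every distribution. If $g$ is increasing, possibly after changing the sign of $m$, then two-point distributions give (E).

Otherwise, $g$ rises with $m$ on some pair of points and falls on another. Let $S$ be any finite set containing both pairs. A *cut* is a number $r\notin m(S)$ between the extreme values of $m$ on $S$. Call it *rising* if some $u,u'\in S$ have $m(u)<r<m(u')$ and $g(u)<g(u')$, and define *falling* likewise. Cuts of both kinds exist.

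Suppose some cut $r$ is both rising and falling. Among distributions with full support on $S$ and $E(m)=r$, the linear functional $Cov(g,m)=E[g(m-r)]$ takes both signs. It therefore vanishes at one of them, say $\nu$. Perturb $\nu$ by any small vector $y\in\mathbb R^S$ orthogonal to $m-r$ and $g(m-r)$, and renormalize. This preserves $E(m)=r$ and $a_g=0$, hence $a_h=0$. So $y$ is orthogonal to $h(m-r)$. Thus $h(m-r)$ is in the span of $m-r$ and $g(m-r)$, and $h=\alpha+\beta g$ on $S$.

Suppose no cut is both. Take a rising cut $r_1$ and a falling cut $r_2$, say with $r_1<r_2$. (For the other order, reverse the inequalities on $g$.) Since $r_1$ is not falling and $r_2$ is not rising, $g$ equals one constant $\gamma$ below $r_1$ and above $r_2$, and $g\ge\gamma$ in between. The points with $g>\gamma$ lie in a single level set $F$, since a cut separating two of them would be both rising and falling. On any two points of $S\setminus F$ with different values of $m$, we have $a_g=0$ and hence $a_h=0$. So $h$ is also constant on $S\setminus F$, and $m$ takes at least three values.

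This second alternative fails for all large enough $S$. Indeed, $F$ must contain one of the two points of the original rising pair. By (N), each of these two candidate level sets is ruled out by adding two points to $S$. Hence $h=\alpha+\beta g$ everywhere. Choosing a distribution with $a_g\neq0$ gives $0\le\beta E(g)\le E(h)$. So $\alpha,\beta\ge0$, which is (L).

*Necessity for crossing rows.* Let $g(u)<h(u)$ and $g(u')>h(u')$. Some distribution on $\{u,u'\}$ has $E(g)=E(h)$. Approaching it from both sides in (7) gives $a_g=a_h$ there. Since $g/h$ differs at the two points, this forces $m(u)=m(u')$. Hence $g=h$ outside one level set $\{m=\kappa\}$.

By (7) and (8), $Na_g\ge0$ and $Na_h\ge0$ whenever $E(g)\ne E(h)$, and by continuity always. Suppose $m(v)<\kappa<m(v')$. On distributions over $\{v,v'\}$, $N$ takes both signs while $a_g$ has the sign of $g(v')-g(v)$. So $g(v)=g(v')$. If such pairs existed, $g=h$ would be constant outside the level set, contrary to (N). Thus $\kappa$ is an extreme value of $m$, say the minimum. Then $N>0$ on any two points with different values of $m$, so $g$ and $h$ are increasing. This is (T1).

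Finally, let $m$ be one-to-one. Then (T1) is a case of (E). In (T2) the rows are functions of one binary variable, and for such rows (E) implies (L). ∎

For average effects we obtain a converse to the result of Ding et al.

**Corollary.** *Let $X$ be binary, $U$ real, and $\pi(z,u)\in(0,1)$ nondecreasing in $u$. The instrument amplifies the bias of the average effect, in all populations and for all bounded nondecreasing $m_0,m_1$, if and only if any two rows of $\pi$ can be named so that $g\le h$, with $g/h$ and $(1-g)/(1-h)$ nondecreasing.*

*Proof.* For necessity, take one $m_x$ constant and the other strictly increasing. Apply Theorem 2 to $\pi$ and to $1-\pi$. For monotone rows, (L) and (E) each imply the stated ratio condition. Conversely, the conditions put both arms in type (E). The errors of the two means then have opposite signs, so they add in the contrast. ∎

The situation changes with several confounders. Take a logistic treatment model with index $z+u_1+u_2$ and let $m=u_1+2u_2$, with $u\in[0,1]^2$. No pair of distinct rows is on the list. Although every coefficient is positive, there is a population in which the instrument reduces bias.

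## 5 FROM INSTRUMENTS TO CONFOUNDERS

Our second extension lets $Z$ affect the outcome. Pearl (2010, Eq. (9)) found how large this effect must be, in a linear model, for adjustment to pay. Myers et al. (2011) studied binary models by simulation. We give an exact answer for monotone models, which also supplies conditions of the kind that Ding et al. asked for.

Keep the setting of Section 4, with $Z$ and $U$ real and $m=m(z,u)$ strictly increasing in $u$. Assume that $k$ is strictly increasing in both arguments, or strictly decreasing in both. For $z<z'$ and $u<u'$ put

$$\gamma=m(z',u)-m(z,u),\qquad \gamma'=m(z',u')-m(z,u'),$$
$$\Delta=m(z,u')-m(z,u),\qquad \psi=\frac{k(z,u')\,k(z',u)}{k(z,u)\,k(z',u')}.$$

Here $\gamma$ and $\gamma'$ are direct effects of $Z$, and $\Delta$ is the effect of $U$. The ratio $\psi$ measures the negative association between $Z$ and $U$ that conditioning on $X=x$ creates.

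**Theorem 3.** *Adjustment for $Z$ gives $|B_Z|\le|B_0|$ in every population if and only if, for all $z<z'$ and $u<u'$,*

$$\gamma,\gamma'\ge0\quad\text{and}\quad\big(\sqrt{\gamma'}+\sqrt{\psi\gamma}\big)^2\ge(\psi-1)\Delta.\tag{9}$$

*Proof.* Let $k$ be increasing. (In the decreasing case the signs of all biases are reversed.) Put $\mu(z)=E(Y|x,z)$. Then

$$B_0-B_Z=Cov(e,\mu)/E(e),$$

and $e$ is strictly increasing. The error within each stratum of $Z$ is nonnegative, and is positive unless $U$ is degenerate. If $\mu$ is nondecreasing, then $B_0\ge B_Z\ge0$. If instead $\mu(z')<\mu(z)$ for some $z<z'$, we may assume by continuity that $U$ is not degenerate. Putting a small mass on $z'$ and the rest on $z$ then gives $0<B_0<B_Z$. So we must decide when $\mu(z)\le\mu(z')$ for all distributions of $U$.

Two-point distributions suffice. If $\mu(z')<r<\mu(z)$, the mean of the planar vector

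$$\big(k(z,U)[m(z,U)-r],\ \ k(z',U)[r-m(z',U)]\big)$$

has positive coordinates. By Carathéodory's theorem for cones, this mean is a nonnegative combination of two values of the vector. Normalizing the coefficients gives a violation on at most two points.

With masses $\nu,\nu'$ on $u,u'$, put $y=\nu k(z',u)/(\nu'k(z',u'))$. Clearing denominators shows that $\mu(z')-\mu(z)$ has the sign of

$$y\gamma+\psi\gamma'/y+\gamma'+\psi\gamma-(\psi-1)\Delta.$$

This is nonnegative for all $y>0$ exactly when (9) holds. ∎

For an additive direct effect, $\gamma=\gamma'\ge0$, condition (9) reads

$$\gamma\ \ge\ \Delta\,\frac{\sqrt\psi-1}{\sqrt\psi+1}.$$

For example, let $Z$ and $U$ be binary, with treatment probability $0.2$, $0.5$ or $0.8$ according as $z+u$ is $0$, $1$ or $2$. Then $\psi=25/16$ in both arms. Adjustment is safe for each mean, in every population, exactly when the direct effect of $Z$ is at least one ninth of the effect of $U$.

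## 6 WEIGHTING IN REVERSE

Theorem 1 shows that ignoring an instrument is safer than adjusting for it. Our last extension asks whether something else is safer still.

Return to Section 2, omit $W$, and let $Z$ take finitely many values. Fix a nonempty class $\mathcal M$ as in Theorem 1. The target is $\theta=E(Y|do(X=1))$. An *estimator* is any function of the distribution of $(Z,X,Y)$, so IV estimators and midpoints of bounds are included.

**Theorem 4.** *The smallest worst-case bias over $\mathcal M$, among all estimators, is attained by a weighted mean*

$$\frac{E[\omega(e)XY]}{E[\omega(e)X]}\tag{10}$$

*with $\omega$ nonnegative and nondecreasing. If $\mathcal M$ is defined by the $\chi^2$ bound $E[(\pi-e)^2/(e(1-e))]\le\eta$, then $\omega=1/(1-e)$ is optimal for all sufficiently small $\eta$.*

*Proof.* Let $\mathcal A$ be the set of error vectors $a(z)=E(Y|X=1,z)-\theta$ that occur in $\mathcal M$. It is symmetric, since $Y$ may be replaced by $-Y$. Every $a\in\mathcal A$ occurs with a binary confounder $V$ and $Y=V$. To see this, draw $V$ with $P(V=1|U)=m_1(U)-\inf m_1$. As in Section 2, this increases no measure of confounding.

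The set $\mathcal A$ is convex. With $t=P(V=1)$, each $D$ is a sum of perspective functions and so is jointly convex in $(t,a)$. Bounds on $\Lambda$ are linear inequalities. A bound on $\Gamma$ says that $t+a\le G(t-b)$ and $t-b\le G(t+a)$, where $G(y)=\Gamma y/(1-y+\Gamma y)$ is concave.

Let $s^*$ be the supremum of those $s$ for which the constant vector $s$ belongs to $\mathcal A$. Given such an $s$, let treated outcomes be $\pm1$ with conditional mean $V-t-s$, and let control outcomes be $0$. Then $\theta=-s$, while the treated outcomes are fair signs in every stratum. Replacing $Y$ by $-Y$ gives the same observed distribution with $\theta=s$. Hence no estimator has worst-case bias below $s^*$.

Let $e_1<\dots<e_n$ be the values of $e$. The estimator $E(Y|X=1,e\ge e_j)$ has bias

$$T_j(a)=E(ea\,1_{e\ge e_j})/E(e\,1_{e\ge e_j}).$$

We claim that $\sigma=\min_jT_j(a)\le s^*$ for every $a\in\mathcal A$. We may assume $\sigma>0$. Replace the negative entries of $a$ by zero, which keeps $a$ in $\mathcal A$ and every $T_j\ge\sigma$.

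If some stratum has $a(z)<\sigma$, choose one with $e(z)$ as large as possible. Since the average over $\{e\ge e(z)\}$ is at least $\sigma$, some $z'$ has $e(z')\ge e(z)$ and $a(z')>\sigma$. Transfer covariance from $z'$ to $z$, preserving $E(c)$, until one of them has $a=\sigma$. Lemma 1 applies with $\alpha=\sigma$ and $\beta=\sigma e(z)/(1-e(z))$, so we stay in $\mathcal A$. The averages $T_j$ with $e_j\le e(z)$ are unchanged. The others involve only strata with $a\ge\sigma$.

Each step increases the number of strata with $a=\sigma$. After finitely many steps, $a\ge\sigma$ everywhere. Lowering $a$ to the constant $\sigma$ proves the claim.

By the minimax theorem, there are weights $\lambda_j\ge0$ summing to one with $\sum_j\lambda_jT_j(a)\le s^*$ on $\mathcal A$. By symmetry the same bound holds for the absolute value. So $\sum_j\lambda_jE(Y|X=1,e\ge e_j)$ is optimal, and it has the form (10) with $\omega$ nondecreasing.

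Under the $\chi^2$ bound, normalize $E(\omega e)=1$. The bias of (10) is $E[\omega(\pi-e)m_1]$. After centering $m_1$, the Cauchy–Schwarz inequality bounds its absolute value by

$$\tfrac12\sqrt{\eta\,E[\omega^2e(1-e)]}.\tag{11}$$

For small $\eta$ this is attained with $t=1/2$ and $c$ proportional to $\omega e(1-e)$. When $\omega\propto1/(1-e)$, the resulting $a=c/e$ is constant. So (11) is at most $s^*$, and these weights are optimal. ∎

Inverse probability weighting gives a treated unit the weight $1/e$. The optimal rule gives it $1/(1-e)$, the weight normally reserved for controls. Suppose $e$ equals $0.1$ or $0.9$ with equal probability. In units of $\sqrt\eta/2$, the worst-case biases (11) are $2.13$ for adjustment, $0.60$ for the crude mean, and $0.47$ for reversed weighting.

Exchanging the treatment labels gives the optimal estimator of $E(Y|do(X=0))$. It therefore also gives the optimal estimator of the effect of treatment on the treated, which is $[E(Y)-E(Y|do(X=0))]/p$.

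The passage from a hardest pair of models to an optimal linear estimator follows Donoho (1994). The additional content here is the direction of the weights. Baiocchi et al. (2010) strengthen an IV analysis by pairing units that are far apart on the instrument, which is a related idea. Olivas-Martinez and Tchetgen Tchetgen (2026) derive sharp bounds on effects when an instrument is combined with a bound on $\Lambda$.

## 7 CONCLUSIONS

Amplification in every population is a special property, confined essentially to linear and explaining-away mechanisms. Amplification in the worst case is general. It holds for every design and under all the measures of confounding listed in Section 2, by a factor that can be computed before any outcome is seen. In this sense Pearl's recommendation is a theorem: when the remaining covariates are instruments, a propensity score built on the causes of the outcome is safer than one built on all covariates.

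The results have limits. Theorems 1 and 4 concern binary treatments and measure the effect of $U$ on $Y$ by its range. Their worst case is taken over all models with the given design, not only those matching a given outcome distribution. They also require knowing that $Z$ is an instrument. Theorem 3 shows that a modest direct effect can reverse the advice, while Theorem 4 shows that an analyst who has this knowledge can do better than discarding $Z$.
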